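\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\numberwithin{equation}{subsection}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{hist}[thm]{Historical note}

\def\Int{\operatorname{Int}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\a{\alpha}\def\e{\varepsilon}
\def\Bd{\partial}\def\iso{\cong}\def\sub{\subset}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\Ts{\mathcal T}\def\brep{{\vec b}}\def\ee{\mathbf e}

\begin{document}

\title[Terminal edges and baskets]
{Terminal edges, baskets, and homogeneous bandwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every connected $\Ts$-bandword surface is a basket of Hopf annuli and
flat annuli. This fact, whose proof comes down to displacing one
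rectangle, gives a short proof of Rudolph's characterization of
Hopf-plumbed baskets and homogeneous $\Ts$-bandword surfaces.
\end{abstract}

\maketitle

\section{Introduction; statement of results}

Write $A(O,n)$ for an unknotted annulus in $S^3$ with $n$ full twists;
it is \emph{flat} if $n=0$ and a \emph{Hopf annulus} if $n=\pm1$.
Suppose that $S$ is built from a disk $D$ by plumbing on such annuli one
after another. Then $S$ is \emph{Hopf-plumbed} if only Hopf annuli are
used, a \emph{basket} if all the plumbing arcs lie in $D$, and
\emph{arborescent} if every plumbing arc after the first is a transverse
arc of an earlier annulus (\S\ref{baskets}). An \emph{espalier} $\Ts$ is
a tree drawn in the lower half-plane with its vertices on $\R$. A
\emph{$\Ts$-bandword} $\brep$ is a word in letters $\sigma_\ee^{\pm1}$
indexed by the edges of $\Ts$, and is \emph{homogeneous} if each
$\sigma_\ee$ occurs with exactly one of the two exponents. It determines
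a Seifert surface $S(\brep)$, with a disk for each vertex and a
half-twisted band for each letter (\S\ref{surfaces}).

\begin{main}[Rudolph \cite{Rudolph}]
\emph{(1)} Every Hopf-plumbed basket, and in particular every
arborescent fiber surface, is isotopic to $S(\brep)$ for some espalier
$\Ts$ and some homogeneous $\Ts$-bandword $\brep$.
\emph{(2)} For every espalier $\Ts$ and every $\Ts$-bandword $\brep$,
these conditions are equivalent:
\emph{(A)}~$\brep$ is homogeneous;
\emph{(B)}~$S(\brep)$ is a Hopf-plumbed basket;
\emph{(C)}~$S(\brep)$ is a fiber surface;
\emph{(D)}~$S(\brep)$ is incompressible and connected.
\end{main}

The proof in \cite{Rudolph} rests on a calculus of moves on bandwords
and on espaliers. One induction makes the espalier a star, a second
makes each generator occur exactly twice, and a third treats
inhomogeneous words. Later authors have added characterizations in the
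positive case \cite{Banfield,Bode-Truol} and have described the
fibrations explicitly \cite{Bode-Hirasawa,Miller}, but I know of no
other proof of the whole theorem.

In the proof given here, no word is rewritten. The bands over a suitable
terminal edge of $\Ts$, whatever their signs, can be deplumbed where
they stand, until only one is left (Lemma~\ref{rectangle}). Hence every
connected $S(\brep)$ is a basket of Hopf annuli and flat annuli, in
which a flat annulus appears just when $\brep$ is inhomogeneous
(Theorem~\ref{structure}). The same lemma gives (1). Fibering and
compressibility are then both decided by one application of van Kampen's
theorem (Lemma~\ref{kampen}). This replaces two further ingredients of
\cite{Rudolph}: the isotopy between top and bottom Hopf plumbings, and
Gabai's theorem on fibered Murasugi sums \cite{Gabai}.

The two classical theorems that I quote are stated in \S\ref{prelims}.
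Plumbing, baskets, and bandword surfaces occupy
\S\S\ref{plumbing}--\ref{bandwords}, and the proof is completed in
\S\ref{proof}. Historical notes record what is borrowed.

\section{Preliminaries}\label{prelims}

\subsection{Conventions}
Everything is piecewise smooth, and $\iso$ denotes ambient isotopy in
$S^3$, of surfaces or of pairs. A \emph{Seifert surface} is a compact
oriented surface in $S^3$ without closed components. Its positive side
is its \emph{top} and the other side its \emph{bottom}; push-offs to
these sides are marked by superscripts $+$ and $-$. A \emph{band} is a
$1$-handle $[0,1]\times[-1,1]$, attached along $\{0,1\}\times[-1,1]$
compatibly with orientations. Its \emph{core} is $[0,1]\times\{0\}$, and
its \emph{initial segments} are the sets $[0,t]\times[-1,1]$, $0<t<1$.
The \emph{twist} $n$ of $A(O,n)$ is the linking number of its core
circle $c$ with $c^+$.

\subsection{Push-offs, compressions, and fibrations}\label{classical}
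For a connected Seifert surface $S$, pushing off defines homomorphisms
$\iota_\pm:\pi_1(S)\to\pi_1(S^3\setminus S)$.

\begin{thm}[A consequence of the Loop Theorem \cite{Hempel}]\label{loop}
A connected Seifert surface is incompressible iff $\iota_+$ and
$\iota_-$ are both injective.
\end{thm}

\begin{thm}[Stallings \cite{Stallings62,Stallings78}]\label{stallings}
A Seifert surface is a fiber surface iff it is connected and $\iota_+$
is bijective. The same holds with $\iota_-$ in place of $\iota_+$.
\end{thm}

Thus fiber surfaces are connected and incompressible. Let $d(S)$ be the
determinant of a Seifert matrix of $S$. By Alexander duality this matrix
represents the abelianization of $\iota_+$, so $d(S)=\pm1$ for a fiber
surface.

\section{Plumbing}\label{plumbing}

\subsection{Recognizing a plumbing}
Let $\a$ be a proper arc on a Seifert surface $S$. Thicken it to a
rectangle $C\sub S$, with two \emph{long} sides parallel to $\a$ and two
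short sides in $\Bd S$. Let $B=C\times[0,1]$ be the box over $C$ in a
collar on the top of $S$, so that $B\cap S=C$. If $A\sub B$ is a copy of
$A(O,n)$ consisting of $C$ and a band attached to its short sides, with
$A\cap\Bd B=C$, then $S\cup A$ is a \emph{top-plumbing} along $\a$, with
\emph{plumband} $A$. A collar on the bottom gives a
\emph{bottom-plumbing}. Let $\hat\a$ denote the push-off of $\a$ to the
chosen side, joined to the ends of $\a$ by two collar fibers.

\begin{lem}\label{recognize}
\emph{(1)} Up to an isotopy fixing $S$, a plumbing is determined by $C$,
the side, and $n$.
\emph{(2)} Let $g$ be a band attached to $S$. If the core of $g$ is
isotopic to $\hat\a$ through arcs that meet $S$ only at their fixed
ends, then $S\cup g$ is a plumbing along $\a$, on the side of $\hat\a$.
\end{lem}

\begin{proof}
The annulus $A$ is unknotted iff the core of its band is an unknotted
arc in the ball $B$, that is, iff this core is isotopic in $B$ to
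$\hat\a$. A band with given ends and core is determined by its twisting.
This gives (1). In (2), choose $C$ to have the ends of $g$ as its short
sides. After $g$ is narrowed, the isotopy of the core extends to an
ambient isotopy that fixes $S$ and carries $g$ into $B$. Pull the collar
back by this isotopy.
\end{proof}

\subsection{Plumbing and fundamental groups}

\begin{lem}\label{kampen}
Let $S$ be connected, and let $S'=S\cup A$ be a top-plumbing with
plumband $A=A(O,n)$ and push-off homomorphisms $\iota'_\pm$.
\begin{enumerate}
\item[(a)] $d(S')=n\,d(S)$.
\item[(b)] If $\iota_-$ is not injective, neither is $\iota'_-$.
\item[(c)] If $n=0$, then $\iota'_+$ is not injective.
\item[(d)] If $n=\pm1$, then $\iota'_+$ is injective
\emph{(}resp., bijective\emph{)} iff $\iota_+$ is.
\end{enumerate}
For a bottom-plumbing, exchange the subscripts $+$ and $-$.
\end{lem}

\begin{proof}
Let $c$ be the core circle of $A$. Since $c^+$ lies in the open ball
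$\Int B$, it links no cycle of $S$. So $S'$ has a block triangular
Seifert matrix, and (a) follows.

The complement of $S'$ is the union of $M:=S^3\setminus(S\cup\Int B)$
and $N:=B\setminus A$, which meet in the open disk
$\Omega:=\Bd B\setminus C$. The inclusion $M\sub S^3\setminus S$ is a
homotopy equivalence. Since $A$ is unknotted, linking number with $c$
is an isomorphism $\pi_1(N)\to\Z$; let $m$ correspond to $1$. By van
Kampen's theorem,
\[
\pi_1(S')=\pi_1(S)*\langle c\rangle,\qquad
\pi_1(S^3\setminus S')=\pi_1(S^3\setminus S)*\langle m\rangle .
\]
Bottom push-offs of loops in $S$ lie in $M$, which gives (b). Also
$\iota'_+(c)=m^n$, which gives (c).

Now let $n=\pm1$. Let $x$ be a path across $C$ from one long side to the
other, take its initial point as basepoint, and let $y$ be a path in
$\Omega$ with the same ends as $x^+$. The loop $x^+y^{-1}\sub N$ passes
under the band of $A$ and returns over it, so its linking number with
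$c$ is $\pm1$. Let $\tau$ be a Dehn twist of $S'$ about $c$, supported
in $A$. Replacing $x$ by $\tau x$ changes this linking number by $n$ or
by $-n$, according to the handedness of $\tau$. Choose the handedness
that makes it $0$. Then $(\tau x)^+$ is homotopic to $y$ in $N$,
relative to its ends.

Up to homotopy, a loop $\gamma$ in $S$ is a product of copies of
$x^{\pm1}$ and of paths in the closure of $S\setminus C$. The latter
paths are fixed by $\tau$ and push off into $M$. Hence $(\tau\gamma)^+$
is homotopic in $S^3\setminus S'$ to the loop in $M$ obtained from
$\gamma^+$ by substituting $y$ for each $x^+$. That loop is homotopic to
$\gamma^+$ in $S^3\setminus S$. Since also $\tau_*c=c$, the map
$\iota'_+\circ\tau_*$ is the free product of $\iota_+$ with the
isomorphism $c\mapsto m^n$. This gives (d).
\end{proof}

\begin{cor}\label{twists}
Let $S$ be built from a disk by plumbing on
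$A(O,n_1),\dots,A(O,n_\mu)$ in turn.
\emph{(1)} $S$ is a fiber surface iff every $n_i$ is $\pm1$.
\emph{(2)} If every $n_i$ lies in $\{-1,0,1\}$ and some $n_i$ is $0$,
then $S$ is compressible.
\end{cor}

\begin{proof}
(1) If every $n_i$ is $\pm1$, apply \ref{kampen}(d) and \ref{stallings}
at each step. Conversely, for a fiber surface
$n_1\dotsm n_\mu=d(S)=\pm1$ by \ref{kampen}(a).
(2) Use the criterion \ref{loop}. The surface is compressible just after
the last flat annulus is plumbed on, by \ref{kampen}(c), and it remains
so by \ref{kampen}(b) and (d).
\end{proof}

\begin{hist}
Splitting the complement along $\Omega$ is Stallings's method for
showing that plumbing preserves fibering \cite{Stallings78}. The twist
$\tau$ reflects the familiar effect of Hopf plumbing on monodromy; see
\cite{FLO} for a version that covers incompressible surfaces. That
compressibility survives Hopf plumbing is used, with a different proof,
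in \cite[\S6.2]{Rudolph}.
\end{hist}

\section{Baskets and their bases}\label{baskets}

\subsection{Changing the base}
Call a disk $D\sub S$ a \emph{base} of $S$, with \emph{twists}
$n_1,\dots,n_\mu$, if there are surfaces $D=S_0\sub\dots\sub S_\mu=S$
such that $S_t$ comes from $S_{t-1}$ by plumbing on $A(O,n_t)$, on
either side, along an arc whose rectangle lies in $D$. Thus a basket is
a Seifert surface that has a base. Being a base with given twists
depends only on the isotopy class of the pair $(S,D)$.

\begin{lem}\label{base}
Let $D$ be a disk in a Seifert surface $S$.
\emph{(1)} If $E$ is a disk attached to $S$ along a single arc of
$\Bd D\cap\Bd S$, then $(S\cup E,D\cup E)\iso(S,D)$.
\emph{(2)} If $g$ is a band attached to $S$ with both ends on $D$, and
$E$ is an initial segment of $g$, then
$(S\cup g,D\cup E)\iso(S\cup g,D)$.
\end{lem}

\begin{proof}
In both cases, shrink $E$ along itself into a collar in $D$ of the arc
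$D\cap E$. In case (2), stretch the rest of $g$ to follow it. These
isotopies extend to $S^3$.
\end{proof}

\subsection{Arborescent surfaces}
Let $S_0$ be a disk, and for $1\le t\le\mu$ let $S_t=S_{t-1}\cup g_t$ be
a plumbing along $\a_t$, with $g_t$ the new band. The surface $S_\mu$ is
\emph{arborescent} if each $\a_s$ with $s>1$ is, for some $t<s$, an arc
that crosses $g_t$ from side to side and misses $S_{t-1}$.

\begin{prop}\label{arborescent}
Every arborescent surface has a base.
\end{prop}

\begin{proof}
Choose an initial segment $E_t$ of $g_t$ long enough to contain the
(thin) rectangles of all later plumbing arcs in $g_t$, and set
$D_t:=S_0\cup E_1\cup\dots\cup E_t$. If $D_{t-1}$ is a base of
$S_{t-1}$, then it is a base of $S_t$, because it contains the rectangle
of $\a_t$. By \ref{base}(2), $D_t$ is then a base of $S_t$ too.
\end{proof}

\begin{hist}
This recasts the argument of \cite[\S4.2]{Rudolph}, where the arcs are
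moved into the disk. Here the disk is extended to reach the arcs.
\end{hist}

\section{Espaliers and bandword surfaces}\label{bandwords}

\subsection{Short terminal edges}
An \emph{espalier} is a finite tree $\Ts\sub\{w\in\C:\Im w\le0\}$, with
vertices on $\R$, whose edges are proper arcs on which $\Re$ is
injective. After an isotopy of the half-plane, its edges are
semicircles; assume this from now on. Call an edge \emph{short terminal}
if it joins a vertex $p$ of valence $1$ to a vertex $q$, and no vertex
lies strictly between $p$ and $q$ on $\R$.

\begin{lem}\label{short}
An espalier with at least one edge has a short terminal edge.
\end{lem}

\begin{proof}
Among the edges $pq$ with $p$ of valence $1$, take one that minimizes
$|p-q|$. Suppose there are vertices strictly between $p$ and $q$. As
edges do not cross, these are adjacent only to each other and to $q$. So
one of them that is farthest from $q$ in the tree has valence $1$, and
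its edge contradicts minimality.
\end{proof}

\subsection{Bandword surfaces}\label{surfaces}
A \emph{$\Ts$-bandword} $\brep$ is a finite word in the letters
$\sigma_\ee^{\pm1}$, where $\ee$ runs over the edges of $\Ts$. It is
\emph{strict} if every edge occurs, and \emph{homogeneous} if moreover
no edge occurs with both exponents.

Give $\R^3\sub S^3$ coordinates $(w,\theta)$, where $\Im w\le1$ and
$\theta\in\R/2\pi\Z$, by revolving the half-plane $\Im w\le1$ about its
boundary line. Orient it by $(\Re w,\Im w,\theta)$. The surface
$S(\brep)$ has a \emph{$0$-handle} $h_x:=\{\Re w=x,\ \Im w\ge0\}$ for
each vertex $x$. This is a round disk, with positive normal
$\xi:=-\Bd/\Bd(\Re w)$. Assign distinct angles to the letters of
$\brep$, in their cyclic order. For a letter $\sigma_\ee^\e$ with angle
$\theta_0$, attach a narrow band \emph{over $\ee$}, of \emph{sign} $\e$,
with core $\ee\times\{\theta_0\}$. The band makes a half twist: its
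positive normal along the core has the direction of
\[
(\cos\varphi)\,\nu+\e(\sin\varphi)\,\Bd_\theta ,
\]
where $\varphi\in[0,\pi]$ is the angle along the semicircle $\ee$ from
its right end, and $\nu$ is the unit vector pointing to the center of
$\ee$. This is the surface of \cite[\S5.4]{Rudolph}, after an isotopy
that rolls the height coordinate around the braid axis and rounds the
$0$-handles.

Since $\langle\xi,\nu\rangle=\cos\varphi$, the field
$\xi+\e\Bd_\theta$ has positive inner product with the displayed normal.
Thus
\begin{equation}\label{transverse}
\begin{gathered}
\text{$\xi+\e\Bd_\theta$ points to the top of $S(\brep)$ on every
$0$-handle}\\
\text{and along the core of every band of sign $\e$.}
\end{gathered}
\end{equation}
Two bands over the same edge, of signs $\e$ and $\e'$, form an unknotted
annulus with their two $0$-handles. Their half twists add or cancel, and
the annulus is $A(O,-(\e+\e')/2)$.

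\subsection{Deplumbing over a short terminal edge}
Let $\ee=pq$ be a short terminal edge of $\Ts$, with $p$ of valence $1$,
and suppose that $\ee$ occurs in $\brep$. Deleting $p$, $\ee$, and all
letters $\sigma_\ee^{\pm1}$ leaves a bandword $\brep'$ on a smaller
espalier, with $S(\brep')\sub S(\brep)$. Choose any band $g_0$ over
$\ee$, and let $\e$ be its sign. Then $E:=g_0\cup h_p$ is a disk
attached to $S(\brep')$ along a single arc of $\Bd h_q$.

\begin{lem}\label{rectangle}
The surface $S(\brep)$ is obtained from $S(\brep')\cup E$ by a sequence
of plumbings, one for each band $g\ne g_0$ over $\ee$. They are
top-plumbings if $p<q$ and bottom-plumbings if $p>q$. If $g$ has sign
$\e'$, then its plumband is $A(O,-(\e+\e')/2)$, and its plumbing arc
joins the ends of $g$ within the disk $h_q\cup E$.
\end{lem}

\begin{proof}
Suppose $p<q$. Start at the angle $\theta_0$ of $g_0$ and go once around
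the axis in the direction $\e\Bd_\theta$. Let $g_1,\dots,g_k$ be the
other bands over $\ee$, in the order met, and let
$\theta_1,\dots,\theta_k$ be their angles. Let $F_j$ be $S(\brep)$
without $g_1,\dots,g_j$. Then $F_0=S(\brep)$ and $F_k=S(\brep')\cup E$,
so it suffices to examine the attachment of $g_j$ to $F_j$.

Let $J$ be the interval of angles traversed from $\theta_0$ to
$\theta_j$, and consider the rectangle
\[
R:=\ee\times J .
\]
One side of $R$ is the core $\kappa$ of $g_j$. The other three, namely
$\{q\}\times J$, the core of $g_0$, and $\{p\}\times J$, form an arc
$\a\sub h_q\cup E$. Let $f_s(w,\theta):=(w-s,\theta+\e s)$ be the flow
of $\xi+\e\Bd_\theta$. For small $\delta>0$, the displaced rectangle
\[
f_\delta(R)=(\ee-\delta)\times(J+\e\delta)
\]
misses each of the following:
\begin{itemize}
\item the $0$-handles, because $p-\delta$ and $q-\delta$ are not
vertices;
\item the cores of the bands over edges other than $\ee$, because $p$ is
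the only vertex between $p-\delta$ and $q-\delta$, so that the
semicircle $\ee-\delta$ meets no edge but $\ee$;
\item the cores of the bands of $F_j$ over $\ee$, because
$\theta_0,\theta_{j+1},\dots,\theta_k$ lie outside $J+\e\delta$.
\end{itemize}
With the bands taken narrow enough, it therefore misses $F_j$.

Move $\kappa$ along the flow to $f_\delta(\kappa)$, keeping it joined to
its original ends by flow lines. Nothing obstructs this, since $F_j$ has
no band at angles near $\theta_j$. Then move $f_\delta(\kappa)$ across
$f_\delta(R)$ to $f_\delta(\a)$. By \eqref{transverse}, the result is
the top push-off of $\a$, joined to the ends of $\a$. Finally make $\a$
proper by pushing its two outer parts slightly into $h_q$ and $h_p$,
keeping its ends fixed, and let the push-off follow. By
\ref{recognize}(2), $F_j\cup g_j$ is a top-plumbing along $\a$. The
plumband is a neighborhood of the core circle of the annulus
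$h_q\cup g_0\cup h_p\cup g_j$, so it has the stated twist.

If $p>q$, go around the axis in the direction $-\e\Bd_\theta$ and use
$f_{-\delta}$. The same three checks apply, and $f_{-\delta}(\a)$ is a
bottom push-off.
\end{proof}

\begin{hist}
Stallings \cite{Stallings78} decomposed the surface of an ordinary
homogeneous braid into two-string pieces. Rudolph uses short terminal
edges in his proof of compressibility \cite[\S6.2]{Rudolph}, and notes
there that his moves exhibit the bands over such an edge as Hopf
plumbings when their signs agree. For words in the standard generators,
the disk made of all the $0$-handles and one band per generator serves
as the base of a flat basket in \cite{FHK}; Kim \cite{Kim} uses such a
disk with both Hopf and flat annuli, distinguished by a comparison of
signs as above.
\end{hist}

\section{Proof of the Main Theorem}\label{proof}

\subsection{From bandwords to baskets, and back}

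\begin{thm}\label{structure}
If $\brep$ is strict, then $S(\brep)$ has a base that contains all the
$0$-handles, with twists in $\{-1,0,1\}$. These twists are all nonzero
iff $\brep$ is homogeneous.
\end{thm}

\begin{proof}
Use induction on the number of edges. If there are none, $S(\brep)$ is a
disk. Otherwise take a short terminal edge $\ee$ (\ref{short}), let
$\brep'$ and $E$ be as in \ref{rectangle}, and let $D'$ be the base of
$S(\brep')$ given by induction. By \ref{base}(1), $D:=D'\cup E$ is a
base of $S(\brep')\cup E$, with the same twists. It contains
$h_q\cup E$, so by \ref{rectangle} it is a base of $S(\brep)$. The new
twists $-(\e+\e')/2$ lie in $\{-1,0,1\}$, and they are all nonzero iff
every band over $\ee$ has the sign of $g_0$.
\end{proof}

The word constructed next is the one on a star-like espalier used in
\cite[\S6.1]{Rudolph}.

\begin{prop}\label{converse}
If $S$ has a base $D$ with all twists $\pm1$, then
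$(S,D)\iso(S(\brep),h_q)$ for a homogeneous bandword $\brep$ on an
espalier with a vertex $q$ that belongs to every edge.
\end{prop}

\begin{proof}
Use induction on the number of plumbands; if $S=D$, take one vertex and
the empty word. Otherwise let $S$ come from $S'$ by plumbing on the last
plumband $A(O,n)$ along $\a\sub D$. By induction, assume that
$(S',D)=(S(\brep'),h_q)$. The ends of $\a$ lie on $\Bd h_q$, at angles
$\theta_0$ and $\theta_1$. No band has either angle, since every band
is attached to $h_q$.

Add a vertex $p$ next to $q$, on the left for a top-plumbing and on the
right for a bottom-plumbing, and add the short terminal edge $\ee=pq$.
Attach $h_p$ by two bands $g_0,g_1$ over $\ee$, both of sign $-n$, at
the angles $\theta_0,\theta_1$. This produces $S(\brep)$ for a
homogeneous $\brep$. Put $E:=g_0\cup h_p$.

By \ref{rectangle}, $S(\brep)$ comes from $S'\cup E$ by plumbing on
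$A(O,n)$, on the required side, along an arc in the disk $h_q\cup E$.
An arc in a disk is determined up to isotopy by its ends, so this arc
may be taken to be $\a$ prolonged into $E$. Shrinking $E$ as in
\ref{base}(1) returns it to $\a$. Hence \ref{recognize}(1) gives
$(S,D)\iso(S(\brep),h_q\cup E)$. Finally, $g_0\cup h_p\cup g_1$ is
itself a band with both ends on $h_q$, and $E$ is an initial segment of
it. So $(S(\brep),h_q\cup E)\iso(S(\brep),h_q)$ by \ref{base}(2).
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of the Main Theorem]
(1) A Hopf-plumbed basket is a fiber surface by \ref{twists}(1), and an
arborescent fiber surface is a basket by \ref{arborescent}. In either
case the surface is a fiber surface with a base. By \ref{twists}(1) all
the twists of that base are $\pm1$. So the surface is a Hopf-plumbed
basket, and \ref{converse} applies.

(2) If $\brep$ is not strict, then it is not homogeneous, and $S(\brep)$
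is disconnected because $\Ts$ is a tree. All four conditions then fail.
Suppose $\brep$ is strict. Then (A) implies (B) by \ref{structure}, (B)
implies (C) by \ref{twists}(1), and (C) implies (D) by
\S\ref{classical}. If (A) fails, then \ref{structure} presents
$S(\brep)$ with twists in $\{-1,0,1\}$, at least one of them $0$, and
(D) fails by \ref{twists}(2).
\end{proof}

\end{document}
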